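# A short proof of the Darda–Yasuda theorem on wild abelian torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite abelian $p$-group and $F$ a global field of characteristic $p$. Darda and Yasuda showed that, for "strongly suitable" heights, the number of $G$-torsors over $F$ of height at most $B$ has order $B^a(\log B)^{b-1}$. We give a proof in three short lemmas, which also removes one of their hypotheses. It uses no class field theory, duality, Haar measure, analytic continuation or Tauberian theorem. We also correct their companion estimate for "suitable" heights, and we answer their question whether the discriminant is strongly suitable.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a global field of characteristic $p$ with full constant field $\mathbb F_q$, and let $G\ne0$ be a finite abelian $p$-group. Isomorphism classes of $G$-torsors over $F$ form the group $H^1(F,G)$. For a place $v$, put $q_v=q^{\deg v}$ and let
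$$L_v=H^1(F_v,G)/H^1(\mathcal O_v,G)$$
be the group of local torsors modulo unramified ones.

Fix an integer $M\ge1$ and functions $c_v:L_v\to\frac1M\mathbb Z_{\ge0}$ that vanish exactly at $0$. Define
$$H(x)=\prod_v q_v^{c_v(x_v)},\qquad N(B)=\#\{x\in H^1(F,G):H(x)\le B\}.$$
Let $n_v(r)=\#c_v^{-1}(r)$, and let $\mathcal R$ be the set of positive values taken by the $c_v$. We consider the following hypotheses.

**(H1)** For each $r\in\mathcal R$ there are integers $d_r\ge0$, $b_r\ge1$ and $e_{r,1},\dots,e_{r,b_r}\ge1$ such that, for all $v$,
$$n_v(r)=q_v^{d_r}\Big(\sum_{i:\ e_{r,i}\mid\deg v}e_{r,i}+O_r(q_v^{-1/2})\Big).$$

Given (H1), put
$$a=\sup_{r\in\mathcal R}\frac{1+d_r}{r},\qquad D=\{r\in\mathcal R:1+d_r=ar\},\qquad b=\sum_{r\in D}b_r .$$

**(H2)** The number $a$ is finite. For each $\varepsilon>0$ we have $n_v(r)\ll_\varepsilon q_v^{d_r+\varepsilon r}$, uniformly in $v$ and $r\in\mathcal R$.

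**(H3)** The set $D$ is finite and nonempty, and there is $\delta>0$ such that $1+d_r\le(a-2\delta)r$ for all $r\in\mathcal R\setminus D$.

As §1.4 explains, the *semisuitable* and *suitable* heights of [DY] satisfy (H1) and (H2). The *strongly suitable* heights also satisfy (H3). The invariants $a$ and $b$ are the same as in [DY].

**Theorem 1.** *Assume (H1) and (H2), and let $B\to\infty$.*

1. *If (H3) holds, then $N(B)\asymp B^a(\log B)^{b-1}$.*
2. *In all cases, $B^{a-\varepsilon}\ll N(B)\ll B^{a+\varepsilon}$ for every $\varepsilon>0$. If $D\neq\emptyset$, then $N(B)\gg B^a$.*

### 1.2. Previous work

Part 1 for strongly suitable heights is the main theorem of Darda and Yasuda [DY], in the framework of [DY2]. To my knowledge, theirs is the only earlier proof for this class of heights.

Their proof maps the global torsors to a discrete cocompact subgroup of an adelic group, using Česnavičius's work on Poitou–Tate duality [C]. It continues a height integral meromorphically by comparison with Artin $L$-functions, proves a separate Northcott estimate, and applies a Tauberian theorem. Finally it compares the counts in different cosets. This last step needs a hypothesis called *approachability*: adding a local torsor of bounded conductor changes $c_v$ by a bounded amount.

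Sharper asymptotics are known for particular heights:

- the conductor, by Lagemann [La] and He [He] (see [G2] for a correction to [La]);
- the Artin–Schreier conductor, by Gundlach [G1, G2];
- the discriminant for elementary abelian $G$, by Potthast [P].

These results use the specific structure of the height. Gundlach and Seguin [GS, §5] give a general analytic lemma that turns local estimates into global asymptotics when a local–global principle is available.

### 1.3. What is new

The whole proof of Theorem 1 is in §2. It rests on two simplifications.

- We correct the local–global obstruction at a fixed finite set of places and count ramification only *outside* that set. The supports are disjoint, so the heights multiply exactly. This removes both the comparison of cosets and the approachability hypothesis.
- We write the Euler product as an explicit rational function times a power series with summable coefficients. Dominated convergence then replaces the $L$-functions, the Northcott estimate and the Tauberian theorem.

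The first theorem of [DY, §1.2] asserts $B^a\ll N(B)\ll B^{a+\varepsilon}$ for every suitable height. When $D=\emptyset$, our part 2 gives a weaker lower bound. This is unavoidable, because the stated bound is false in general.

**Proposition 2.** *For $G=\mathbb Z/p\mathbb Z$ and every $F$, there is a suitable height with $a=1$ and $N(B)=o(B)$.*

The main application of that estimate in [DY] is to the discriminant, where the authors leave open whether (H3) holds. We show that it does, which recovers their application in a sharper form.

**Theorem 3.** *For every $F$ and $G$, the conductor and the discriminant satisfy (H1)–(H3). Hence $N(B)\asymp B^a(\log B)^{b-1}$ for both. The same estimate holds for the number of Galois field extensions of $F$ with group $G$ and height at most $B$.*

For the discriminant and general $G$, this appears to be new. Proposition 2 and Theorem 3 are proved in §§3–4, which are not needed for Theorem 1.

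### 1.4. Translating the hypotheses of [DY]

The heights in [DY] are defined using the stack $\Delta_G$ over $\mathbb F_q$, whose $k$-points are the $G$-torsors over $k((t))$. By Tonini and Yasuda [TY, Theorem A(3)], it is the product of $BG$ and a direct limit of affine spaces. Each transition map is an inclusion followed by Frobenius.

A *raising function* $c$ is a nonnegative function on the points of $\Delta_G$. It vanishes only at the trivial torsor and is invariant under automorphisms of the Laurent series field. Each fibre $X_r=c^{-1}(r)$ is a constructible subset of one of these affine spaces.

Identify $F_v$ with $\mathbb F_{q_v}((t))$. A torsor becomes trivial over $\overline{\mathbb F}_q((t))$ exactly when it is unramified, so $c$ induces a function $c_v$ on $L_v$ vanishing only at $0$. The group $H^1(\mathcal O_v,G)=H^1(\mathbb F_{q_v},G)$ has order $|G|$. Counting the local torsors with $c=r$ and dividing by $|G|$ therefore gives
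$$n_v(r)=\#X_r(\mathbb F_{q_v}).$$

Let $d_r=\dim X_r$, and let $b_r$ be the number of irreducible components of $X_r$ of that dimension. The $i$-th one splits into $e_{r,i}$ geometric components, which Frobenius permutes cyclically. The Lang–Weil estimate [LW] says that $\#X_r(\mathbb F_Q)=\kappa Q^{d_r}+O_r(Q^{d_r-1/2})$, where $\kappa$ counts the geometric components of dimension $d_r$ defined over $\mathbb F_Q$. This is (H1).

The three conditions defining "semisuitable" in [DY, §4.1] give (H2) and the existence of $M$. "Suitable" adds approachability, which we do not use. "Strongly suitable" further adds (H3).

## 2. Proof of Theorem 1

We use three classical facts.

- **Artin–Schreier–Witt theory** [W]. For $\Lambda=F,F_v,\mathcal O_v$ there are compatible isomorphisms $H^1(\Lambda,\mathbb Z/p^\nu\mathbb Z)\cong W_\nu(\Lambda)/\wp W_\nu(\Lambda)$. Here $W_\nu$ denotes Witt vectors of length $\nu$, and $\wp=\mathrm{Frob}-1$.
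- **Riemann–Roch** [St, §1.5]. The map $F\to\bigoplus_vF_v/\mathcal O_v$ has kernel $\mathbb F_q$ and cokernel of order $q^g$, where $g$ is the genus.
- **The prime number theorem** [R, Theorem 5.12]. There are $q^k/k+O(q^{k/2})$ places of degree $k$. In particular, $\sum_vq_v^{-s}<\infty$ for $s>1$.

Replacing $c_v$ by $Mc_v$ replaces $H$ by $H^M$ and $a$ by $a/M$. It preserves $b$ and the hypotheses. So we may assume that $c_v$ is integer valued, and it suffices to consider $B=q^n$.

Put $L=\bigoplus_vL_v$, and let $h(x)=\sum_vc_v(x_v)\deg v$ for $x\in L$. Let $\rho:H^1(F,G)\to L$ be the localization map, so that $H=q^{h\circ\rho}$. For a finite set $S$ of places, define
$$A_S(n)=\#\{x\in L:\ h(x)\le n,\ \ x_v=0\text{ for all }v\in S\}.$$
These numbers are finite, and as formal power series
$$\sum_{n\ge0}A_S(n)z^n=\frac1{1-z}\prod_{v\notin S}\Big(1+\sum_{r\in\mathcal R}n_v(r)z^{r\deg v}\Big).\tag{1}$$

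### 2.1. From global to local

The first lemma is known: see [DY, §4.1], or [G2, §3] for a proof by class field theory. We give a direct proof.

**Lemma 4.** *The map $\rho$ has finite kernel and finite cokernel.*

*Proof.* By taking products, we may assume $G=\mathbb Z/p^\nu\mathbb Z$. Consider the natural map
$$\sigma_\nu:W_\nu(F)\longrightarrow P_\nu:=\bigoplus_vW_\nu(F_v)/W_\nu(\mathcal O_v).$$
For $\nu=1$ it has finite kernel and cokernel by Riemann–Roch. The exact sequences $0\to\Lambda\to W_\nu(\Lambda)\to W_{\nu-1}(\Lambda)\to0$ and the snake lemma give the same for all $\nu$, by induction.

Now $\rho$ is the induced map $W_\nu(F)/\wp W_\nu(F)\to P_\nu/\wp P_\nu$. Its cokernel is a quotient of $\operatorname{coker}\sigma_\nu$, so it is finite.

For the kernel, let $Y\subset P_\nu$ be a finite set of representatives of $\operatorname{coker}\sigma_\nu$. If $\sigma_\nu f\in\wp P_\nu$, write $\sigma_\nu f=\wp(y+\sigma_\nu f')$ with $y\in Y$. Then $f-\wp f'$ lies in the finite set $\sigma_\nu^{-1}(\wp Y)$. ∎

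**Lemma 5.** *There are a finite set $S$ of places and an integer $n_0$ such that, for all $n$,*
$$A_S(n-n_0)\le N(q^n)\le|\ker\rho|\cdot A_\emptyset(n).$$

*Proof.* The upper bound is immediate. Choose representatives $y_1,\dots,y_k\in L$ of $\operatorname{coker}\rho$. Let $S$ be the union of their supports, and let $n_0=\max_ih(y_i)$.

Given $x\in L$ vanishing on $S$, choose $i$ with $x+y_i\in\operatorname{im}\rho$. The supports of $x$ and $y_i$ are disjoint, so
$$h(x+y_i)=h(x)+h(y_i)\le h(x)+n_0.$$
We recover $x$ from $x+y_i$ by erasing the coordinates in $S$. Thus distinct $x$ give distinct torsors. ∎

### 2.2. The count

The method is the classical one of comparing with a model series up to an absolutely convergent factor.

**Lemma 6.** *Let $n_v(r)$, for $r\in\mathcal R\subseteq\mathbb Z_{>0}$, be any nonnegative numbers satisfying (H1)–(H3). Define $A_S$ by (1). Then $A_S(n)\asymp q^{an}n^{b-1}$ for every finite $S$.*

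*Proof.* Let $\ell^1$ be the Banach algebra of real power series $f=\sum f_ku^k$ with $\|f\|=\sum|f_k|<\infty$. Put $\alpha_n=q^{-an}A_S(n)$. Substituting $z=q^{-a}u$ in (1) gives
$$\sum_n\alpha_nu^n=\frac1{1-q^{-a}u}\prod_{v\notin S}(1+w_v),\qquad w_v=\sum_{r\in\mathcal R}n_v(r)q_v^{-ar}u^{r\deg v}.\tag{2}$$
Since $u^{\deg v}$ divides $w_v$, all sums and products over $v$ below make sense formally.

*Step 1: the sum of the $w_v$.* List the pairs $(r,e_{r,i})$ with $r\in D$ and $1\le i\le b_r$ as $(r_1,e_1),\dots,(r_b,e_b)$. Put
$$m_j=r_je_j,\qquad g_k=\sum_{j:\ e_j\mid k}e_ju^{r_jk}.$$
The norms $\|g_k\|$ are bounded, and $\sum_{k\ge1}g_k/k=-\sum_j\log(1-u^{m_j})$.

We may take $\delta\le1/2$ in (H3). For $r\notin D$, (H2) with $\varepsilon=\delta$ gives $n_v(r)q_v^{-ar}\ll q_v^{-1-\delta r}$. These terms sum to $O(q_v^{-1-\delta})$. For the finitely many $r\in D$, we use (H1) and $d_r-ar=-1$. Together these give
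$$\|w_v-q_v^{-1}g_{\deg v}\|\ll q_v^{-1-\delta},\qquad\text{and hence}\qquad\|w_v\|\ll q_v^{-1}.$$
By the prime number theorem,
$$\Big\|\sum_{v\notin S,\ \deg v=k}w_v-\frac{g_k}k\Big\|\ll q^{-\delta k}.$$
Summing over $k$, we obtain
$$\sum_{v\notin S}w_v=E-\sum_{j=1}^b\log(1-u^{m_j})\qquad\text{with }E\in\ell^1.\tag{3}$$

*Step 2: the product.* The series $(1+w)\exp(-w)$ has constant term $1$ and no linear term. Therefore $\|(1+w_v)\exp(-w_v)-1\|\ll q_v^{-2}$, and
$$R=\exp(E)\prod_{v\notin S}(1+w_v)\exp(-w_v)$$
converges in $\ell^1$. At $u=1$ the factors indexed by $v$ are positive and equal to $1+O(q_v^{-2})$, so $R(1)>0$. By (3),
$$\prod_{v\notin S}(1+w_v)=\frac{R}{\prod_j(1-u^{m_j})}.$$
Let $m$ be a common multiple of the $m_j$. Then (2) becomes
$$\sum_n\alpha_nu^n=\frac{T}{(1-u^m)^b},\qquad T=\frac{R}{1-q^{-a}u}\prod_{j=1}^b\frac{1-u^m}{1-u^{m_j}}.\tag{4}$$
Since $a>0$, the series $T=\sum T_ku^k$ lies in $\ell^1$, and $T(1)>0$.

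*Step 3: the coefficients.* Multiply the first identity in (4) by $1+u+\dots+u^{m-1}$ and compare coefficients. For $n\ge m$ this gives
$$\alpha_n+\dots+\alpha_{n-m+1}=\sum_{k=0}^nT_k\beta_{n-k},\qquad\beta_n=\binom{\lfloor n/m\rfloor+b-1}{b-1}.$$
We have $0\le\beta_{n-k}/\beta_n\le1$, and this ratio tends to $1$ for each fixed $k$. By dominated convergence, the sum is asymptotic to $T(1)\beta_n\asymp n^{b-1}$. Finally, $A_S$ is nondecreasing, so
$$\alpha_n\le\alpha_n+\dots+\alpha_{n-m+1}\le mq^{am}\alpha_n.$$
Hence $\alpha_n\asymp n^{b-1}$. ∎

### 2.3. Conclusion

Part 1 of Theorem 1 follows at once from Lemmas 5 and 6.

For the lower bounds in part 2, fix $r\in\mathcal R$ and replace $n_v(r')$ by $0$ for every positive $r'\ne r$. This can only decrease $A_S$. The new numbers satisfy (H1)–(H3) with $\mathcal R=D=\{r\}$. Lemmas 5 and 6 give
$$N(B)\gg_r B^{(1+d_r)/r}.$$
The exponent can be taken arbitrarily close to $a$, and equal to $a$ if $D\ne\emptyset$.

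For the upper bound we use Rankin's trick. For real $s>0$,
$$B^{-s}N(B)\le\sum_xH(x)^{-s}\le|\ker\rho|\prod_v\Big(1+\sum_{r\in\mathcal R}n_v(r)q_v^{-sr}\Big).\tag{5}$$
Take $s=a+2\varepsilon$. By (H2), $n_v(r)q_v^{-sr}\ll q_v^{-1-\varepsilon r}$. Each factor is thus $1+O(q_v^{-1-\varepsilon})$, and the product converges. This proves Theorem 1. ∎

## 3. Proof of Proposition 2

Let $G=\mathbb Z/p\mathbb Z$, and let $j_1<j_2<\cdots$ be the positive integers prime to $p$. Artin–Schreier theory identifies $L_v$ with $\bigoplus_i\mathbb F_{q_v}t^{-j_i}$, and the pole order is the ramification jump. On torsors with jump $j_i$, let $c$ take the value
$$r_i=i+1+\lceil\sqrt i\,\rceil.$$

The $r_i$ are strictly increasing, so $c$ is a raising function with fibres $X_{r_i}=\mathbb G_m\times\mathbb A^{i-1}$. Hence
$$d_{r_i}=i,\qquad n_v(r_i)\le q_v^i,\qquad a=\sup_i\frac{1+i}{r_i}=1,$$
and $c$ is semisuitable.

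Adding a class $w$ of jump at most $m$ does not change any jump greater than $m$. So $|c(x+w)-c(x)|$ is bounded in terms of $m$. This is approachability, in the form verified and used in [DY]. (The printed definition asks for a positive lower bound on $c(x+w)-c(x)$, an evident misprint since $w=0$ is allowed.) Thus $c$ is suitable.

However,
$$\sum_in_v(r_i)q_v^{-r_i}\le\sum_{k\ge1}(2k-1)q_v^{-1-k}\ll q_v^{-2},$$
so (5) gives $\sum_xH(x)^{-1}<\infty$. By dominated convergence,
$$\frac{N(B)}B=\sum_{H(x)\le B}\frac1{H(x)}\cdot\frac{H(x)}B\longrightarrow0.\qquad∎$$

## 4. Proof of Theorem 3

This section uses local class field theory and the conductor–discriminant formula [Se].

Write $F_v=\mathbb F_{q_v}((t))$, $U^0=\mathcal O_v^\times$, and $U^k=1+t^k\mathcal O_v$ for $k\ge1$. Local class field theory identifies $L_v$ with the group of continuous homomorphisms $x:U^0\to G$. The conductor exponent of $x$ is the number of $k\ge0$ with $x(U^k)\ne0$. The discriminant exponent is the sum of the conductor exponents of $\chi\circ x$ over all characters $\chi$ of $G$.

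Both exponents therefore have the form
$$c_v(x)=\sum_{k\ge0}\phi\big(x(U^k)\big).$$
Here $\phi(0)=0$. For a nonzero subgroup $I\subseteq G$, we have $\phi(I)=1$ for the conductor and $\phi(I)=|G|-[G:I]$ for the discriminant. We use only that $\phi$ is integer valued, nondecreasing, and positive on nonzero subgroups. Put $\operatorname{len}I=\log_p|I|$.

### 4.1. Local counts

A *chain* is a sequence $\Gamma=(G_k)_{k\ge0}$ of subgroups of $G$ such that
$$G_0=G_1\supseteq G_2\supseteq\cdots,\qquad pG_k\subseteq G_{pk},\qquad G_k=0\text{ for large }k.$$
Chains are ordered by termwise inclusion. They play the role of the "long flags" of [DY], in dual form. Put
$$c(\Gamma)=\sum_{k\ge0}\phi(G_k),\qquad d(\Gamma)=\sum_{p\nmid k}\operatorname{len}G_k.$$
Since $p\nmid[U^0:U^1]$ and $(U^k)^p\subseteq U^{pk}$, each $x\in L_v$ defines a chain $\Gamma(x)=(x(U^k))_k$, and $c_v(x)=c(\Gamma(x))$.

Let $(\omega_j)$ be an $\mathbb F_p$-basis of $\mathbb F_{q_v}$, and put $\eta_{ij}=1+\omega_jt^i$ for $i\ge1$ prime to $p$. Then $U^1=\prod_{i,j}\eta_{ij}^{\mathbb Z_p}$. For $k\ge1$, the group $U^k$ is topologically generated by the $\eta_{ij}^{p^s}$ with $ip^s\ge k$. See [N, proof of Proposition II.5.7] or [G1, Lemma 4.1].

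It follows that $\Gamma(x)\subseteq\Gamma$ if and only if $x(\eta_{ij})\in G_i$ for all $i,j$. Hence
$$\#\{x\in L_v:\Gamma(x)\subseteq\Gamma\}=q_v^{d(\Gamma)}.\tag{6}$$

Call $\Gamma$ *reduced* if every proper subchain has smaller $d$. By (6), every $\Gamma(x)$ is reduced, because passing to a proper subchain loses the element $x$. Conversely, let $\Gamma$ be reduced. Applying (6) to $\Gamma$ and to its finitely many proper subchains gives
$$\#\{x\in L_v:\Gamma(x)=\Gamma\}=q_v^{d(\Gamma)}\big(1+O_\Gamma(q_v^{-1})\big).$$

A chain is determined by how often each nonzero subgroup occurs in it. So at most $(r+1)^\tau$ chains have $c(\Gamma)=r$, where $\tau$ is the number of subgroups of $G$.

Thus (H1) holds with all $e_{r,i}=1$. Here $d_r$ is the maximum of $d(\Gamma)$ over reduced chains with $c(\Gamma)=r$, and $b_r$ is the number of these chains attaining it. Also $n_v(r)\le(r+1)^\tau q_v^{d_r}$, which gives the uniform bound in (H2).

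These $d_r$ and $b_r$ agree with the geometric invariants of §1.4, because (H1) determines them. Indeed, $d_r$ is the growth exponent of $n_v(r)$, and $b_r$ is the mean of its leading coefficient as a periodic function of $\deg v$.

### 4.2. The gap

**Lemma 7.** *There is $\lambda>0$ such that $d(\Gamma)\le\lambda c(\Gamma)+\operatorname{len}G$ for every chain $\Gamma$, and $d(\Gamma^*)=\lambda c(\Gamma^*)$ for some nonzero chain $\Gamma^*$.*

*Proof.* A *tower* is a sequence $(I_j)_{j\in\mathbb Z}$ of subgroups of $G$, not all zero, with $pI_j\subseteq I_{j+1}\subseteq I_j$ for all $j$ and $I_j=0$ for large $j$. Consider the ratio
$$\frac{\sum_jp^j\operatorname{len}I_j}{\sum_jp^j\phi(I_j)}.$$
It is unchanged by shifting the index, so we may normalize to $I_0\ne0=I_1$. Normalized towers form a nonempty compact set in the product topology. On this set both sums converge uniformly and the denominator is at least $1$. The ratio therefore attains a maximum $\mu>0$. Put $\lambda=(1-1/p)\mu$.

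Let $\Gamma$ be a nonzero chain. For real $y>0$, the groups $I_j=G_{\lceil yp^j\rceil}$ form a tower, because $p\lceil\xi\rceil\ge\lceil p\xi\rceil$ for all real $\xi$. Hence
$$\sum_jp^j\operatorname{len}G_{\lceil yp^j\rceil}\le\mu\sum_jp^j\phi(G_{\lceil yp^j\rceil}).$$
Integrate over $1\le y\le p$, substituting $\xi=yp^j$ in the $j$-th term. The intervals $[p^j,p^{j+1})$ partition $(0,\infty)$, so
$$\sum_{k\ge1}\operatorname{len}G_k\le\mu\sum_{k\ge1}\phi(G_k)\le\mu\,c(\Gamma).$$
In each block $pi\le k<p(i+1)$, the term omitted from $d(\Gamma)$ is the largest. Therefore
$$d(\Gamma)\le\Big(1-\frac1p\Big)\sum_{k\ge0}\operatorname{len}G_k\le\lambda c(\Gamma)+\operatorname{len}G.\tag{7}$$

Now take a maximizing tower. Since $G$ is finite, we may shift it so that $I_j=I_0$ for all $j\le0$. Define a chain $\Gamma^*$ by $G_0=I_0$ and $G_k=I_j$ for $p^j\le k<p^{j+1}$, $j\ge0$. It is constant on each block, so the first inequality in (7) is an equality.

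Since $(p-1)\sum_{j\le0}p^j=p$, we have
$$\sum_{k\ge0}f(G_k)=(p-1)\sum_{j\in\mathbb Z}p^jf(I_j)\qquad\text{for }f=\operatorname{len}\text{ and }f=\phi.$$
Hence $d(\Gamma^*)=\lambda c(\Gamma^*)$. ∎

Choose a minimal subchain of $\Gamma^*$ with the same value of $d$. It is nonzero and reduced, and its value of $c$ is at most $c(\Gamma^*)$. Lemma 7 now gives
$$a\ge\lambda+\frac1{c(\Gamma^*)}>\lambda,\qquad\frac{1+d_r}r\le\lambda+\frac{1+\operatorname{len}G}r\quad(r\in\mathcal R).$$
So $a$ is finite, and only finitely many $r$ have $(1+d_r)/r>(a+\lambda)/2$. This completes (H2) and proves (H3).

Theorem 1 gives $N(B)\asymp B^a(\log B)^{b-1}$. Explicitly, $a$ is the maximum of $(1+d(\Gamma))/c(\Gamma)$ over nonzero reduced chains, and $b$ is the number of these chains attaining it.

### 4.3. Field extensions

Take $S$ and $n_0$ from the proof of Lemma 5. Fix a place $v_0\notin S$ and a surjective homomorphism $x_0\in L_{v_0}$, which exists by the structure of $U^1$.

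Apply the construction of Lemma 5 to the elements $x+x_0$, where $x$ vanishes on $S\cup\{v_0\}$. The resulting torsors have inertia group $G$ at $v_0$, so they are connected. Hence the number of connected torsors of height at most $q^n$ lies between
$$A_{S\cup\{v_0\}}\big(n-n_0-h(x_0)\big)\qquad\text{and}\qquad N(q^n).$$
Both have order $q^{an}n^{b-1}$. Each Galois extension with group $G$ corresponds to exactly $|\operatorname{Aut}G|$ connected torsors, all with the same conductor and discriminant. This proves Theorem 3. ∎
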